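# Short proofs of extinction, uniqueness and transience for directed percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grimmett and Hiemer used dynamic renormalization to establish three properties of directed percolation on $\mathbb Z^d$: the critical process dies out; any two infinite clusters share a vertex which is itself connected to infinity; and infinite clusters are transient when $d\ge3$. Short and complete proofs of all three are given here. Uniqueness is proved with no renormalization, by showing that its failure would make clusters grow exponentially. Extinction at the critical point follows from a block step which consists of two moves and ends at a deterministic time. Transience follows from the same step and a second-moment calculation.

## 1. Introduction

Much of the theory of directed percolation in general dimension rests on the block construction of Bezuidenhout and Grimmett [4], which developed the method of [1]. A large occupied disk is shown to reproduce itself on the top and on the sides of a space–time box, and many such moves are chained together and steered through space and time. A textbook account is in [13, Section I.2]. Grimmett and Hiemer [9] adapted the construction to the lattice, and added two further constructions in order to prove uniqueness and transience. Our purpose is to show that much of this machinery is unnecessary.

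Notation is fixed in Section 2, and the three theorems of [9] are stated in Section 3. Section 4 contains the one block argument that we need. Disks, exit points, the balance between top and sides, and steering by orthants are all taken from [4], and a side move followed by a top move is used in [13]. The simplification is that the length of the top move can be chosen to compensate exactly for the random length of the side move. Two moves then suffice, where the block step of [9] uses twenty-two. No steering in time is needed, and successive generations of blocks use disjoint intervals of time.

The main novelty is the proof of uniqueness in Section 5. The proof in [9] runs two block constructions in parallel slabs and joins them. That of Hartarsky and Szabó [12] combines the block construction with restart arguments and exponential estimates. Swart [16] asked whether the corresponding statement for the contact process follows from subexponential growth alone, and growth is what we use. If some pairs of clusters were very unlikely to meet, an infinite cluster would split repeatedly into nearly independent pieces, and there is no room for these. The conflict between branching and lack of room is familiar from Burton and Keane [6], and the link between uniqueness and uniform connection bounds from Lyons and Schramm [15], both in the undirected setting.

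Transience was proved for undirected percolation in [10], and for directed percolation of high density by Benjamini, Pemantle and Peres [2]. To reach all $p>p_c$, the authors of [9] glue together the disks which enter a block from different directions, thereby obtaining a comparison with bond percolation. In Section 6 we let each path of blocks carry its own disks, and apply the second-moment method of [2] directly. No gluing or stochastic domination is then required.

No result of [4] or [9] is assumed. We work on the lattice for which the theorems of [9] are stated, and do not consider the extensions to other lattices and to infinite range which are outlined there.

## 2. Notation

Let $d\ge2$ and $n=d-1$. We write $|\cdot|$ for the $\ell^1$ norm and $\|\cdot\|$ for the supremum norm. A vertex of $\mathbb Z^d$ is written $(x,t)$, where $x\in\mathbb Z^n$, and $t\in\mathbb Z$ is its *level*. There is a directed edge from $(x,t)$ to $(y,t+1)$ whenever $|x-y|\le1$. A *direction* is one of the vectors $\pm e_1,\dots,\pm e_n$ of $\mathbb Z^n$. Among vertices of one level, 'first' refers to a fixed enumeration of $\mathbb Z^n$.

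The edges $b$ carry independent variables $U_b$, uniform on $[0,1]$, and $b$ is *$p$-open* if $U_b<p$. We write $u\xrightarrow{p}v$ if there is a directed $p$-open path, possibly of length zero, from $u$ to $v$, and $u\xrightarrow{p}\infty$ if there is an infinite such path from $u$. When $p$ is fixed we drop it from this notation, and write $\mathbb P_p$ for the probability. The *cluster* $C_A$ is the set of vertices reached by open paths from $A$, and $C=C_0$. We also regard a cluster as an undirected graph, whose edges are the open edges between its vertices. Let
$$\theta(p)=\mathbb P_p(0\to\infty),\qquad p_c=\sup\{p:\theta(p)=0\}.$$

Let $\mathcal F_t$ be the $\sigma$-field generated by the $U_b$ for edges $b$ ending at levels at most $t$.

**Lemma 2.1.** *Let $E$ be an event, let $G_t\in\mathcal F_t$, and let $c>0$. If $\mathbb P(E\mid\mathcal F_t)\ge c$ on $G_t$ for all large $t$, then $E$ occurs almost surely on the event that $G_t$ occurs for all large $t$.*

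*Proof.* By Lévy's zero–one law, $\mathbb P(E\mid\mathcal F_t)\to1_E$ almost surely. ∎

We use the Harris–FKG inequality, and its consequence the *square-root trick*: if $q$ increasing events have equal probability, and their union has probability at least $1-\epsilon$, then each has probability at least $1-\epsilon^{1/q}$. We also use Thomson's and Rayleigh's principles for electrical networks [14, Chapter 2], and the following standard contour estimate [8, Theorem 4.1]; see also [7, Section 10].

**Lemma 2.2.** *There exists $\eta_0>0$ with the following property. Let the sites $(i,j)\in\mathbb Z^2$ with $j\ge0$ and $i+j$ even be declared good or bad at random. Suppose that*
$$\mathbb P(\text{all sites of }S\text{ are bad})\le\eta_0^{|S|}$$
*for every finite set $S$ of sites whose mutual $\|\cdot\|$-distances exceed $8$. Then, with positive probability, there is an infinite sequence of good sites $(i_j,j)$, $j\ge0$, with $i_0=0$ and $|i_{j+1}-i_j|=1$.*

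Taking $(i,j)$ to be good when the two edges from $(ie_1,j)$ to $((i\pm1)e_1,j+1)$ are open, we recover the classical fact that $p_c<1$.

## 3. Principal results

The first theorem is due to Bezuidenhout and Grimmett [4], and is restated as Theorem 1 of [9].

**Theorem 1.** *If $d\ge2$, then $\theta(p_c)=0$.*

The second is the uniqueness theorem of [9].

**Theorem 2.** *Let $d\ge2$.*

(a) *If $p_c<\alpha\le\beta\le1$ and $u,v\in\mathbb Z^d$, then*
$$\mathbb P\Bigl(\exists z:\ u\xrightarrow{\alpha}z\xrightarrow{\alpha}\infty,\ v\xrightarrow{\beta}z\Bigm| u\xrightarrow{\alpha}\infty,\ v\xrightarrow{\beta}\infty\Bigr)=1.$$

(b) *The function $\theta$ is continuous on $[0,1]$.*

A connected graph is *transient* if simple random walk on it is transient. The third theorem is stated in [9] for $d=3$, and our proof covers all $d\ge3$ at once.

**Theorem 3.** *If $d\ge3$ and $p>p_c$, then the undirected graph $C$ is almost surely transient on the event $\{|C|=\infty\}$.*

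## 4. A block step of fixed duration, and proof of Theorem 1

Throughout this section, $0<p<1$ and $\theta(p)>0$. For positive integers $r$ and $\ell$, let
$$D=\{(x,0):|x|\le r\},\qquad Q_k=[-k\ell,k\ell]^n\cap\mathbb Z^n,\qquad Q=Q_1.$$
We write $u\Rightarrow v$ if every vertex of the disk $v+D$ is reached by an open path from the disk $u+D$. We add 'in $R$' if these paths can be chosen within the region $R$. The relation $\Rightarrow$ is transitive, and the event $\{u\Rightarrow v\}$ is increasing and depends only on edges between the levels of $u$ and $v$. Define
$$\begin{aligned}
\mathrm{Top}(t)&=\{0\Rightarrow(y,t)\text{ in }Q_2\times\mathbb Z,\text{ for some }y\in Q\},\\
\mathrm{Side}(t)&=\{0\Rightarrow(y,s)\text{ in }Q_2\times\mathbb Z,\text{ for some }\|y\|=\ell\text{ and }s\le t\}.
\end{aligned}$$

**Lemma 4.1.** *For $\epsilon>0$ there exist $r$ and $t_0$ such that $\mathbb P_p(\mathrm{Top}(t)\cup\mathrm{Side}(t))\ge1-\epsilon^2$ for all $\ell,t\ge t_0$.*

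*Proof.* By ergodicity under spatial shifts, some vertex of level $0$ is almost surely connected to infinity. We may therefore fix $r$ with $\mathbb P_p(D\not\to\infty)\le\epsilon^2/3$. Let $\ell,t\ge t_0>2r$, and let
$$B=\{(x,s):\|x\|<\ell-r,\ 0\le s<t-2r\}\supseteq D.$$
Let $X$ be the set of vertices outside $B$ which are reached from $D$ by an open path whose other vertices all lie in $B$. This set is measurable with respect to the $\sigma$-field $\mathcal G$ of the edges which start in $B$.

*A large set $X$ produces a disk.* Let $z=(x,s)\in X$. If $s=t-2r$, put $v=(x,t)$. Otherwise there is a direction $e$ with $x\cdot e=\ell-r$, and we put $v=(x+re,s+2r)$. Join $z$ to each vertex of $v+D$ by a directed path of length $2r$ along which every coordinate is monotone. These paths avoid $B$ and lie in $Q_2\times\mathbb Z$. If they are all open, then $\mathrm{Top}(t)$ or $\mathrm{Side}(t)$ occurs.

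Given $\mathcal G$, the paths from $z$ are all open with probability at least $\delta=p^{2r|D|}$, independently for vertices $z$ at mutual $\|\cdot\|$-distances exceeding $4r$. The set $X$ contains at least $|X|/(8r+1)^d$ such vertices. Hence there exists $N$, depending only on $p,r,d,\epsilon$, such that
$$\mathbb P_p\bigl(|X|>N,\text{ and neither }\mathrm{Top}(t)\text{ nor }\mathrm{Side}(t)\text{ occurs}\bigr)\le\epsilon^2/3.$$

*The set $X$ is large.* If $X=\emptyset$ then $D\not\to\infty$, which has probability at most $\epsilon^2/3$. If $X\ne\emptyset$, then $C_D$ reaches level $t_0-2r$. If in addition the $(2n+1)|X|$ edges which start in $X$ are closed, then $C_D$ is finite. These edges are independent of $\mathcal G$, so
$$(1-p)^{(2n+1)N}\,\mathbb P_p(1\le|X|\le N)\le\mathbb P_p(C_D\text{ is finite and reaches level }t_0-2r).$$
The right side tends to $0$ as $t_0\to\infty$. Choose $t_0$ so large that $\mathbb P_p(1\le|X|\le N)\le\epsilon^2/3$, and add the three bounds. ∎

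**Lemma 4.2.** *For $\eta>0$ there exist $r,\ell,H$ such that, for every $x\in Q$ and every direction $e$,*
$$\mathbb P_p\bigl((x,0)\Rightarrow(y,H)\text{ in }Q_4\times[0,H],\text{ for some }y\in Q+\ell e\bigr)>1-\eta.\tag{4.1}$$

*Proof.* Let $q=n2^n$, and choose $\epsilon\in(0,1)$ with $(1-\epsilon^{1/q})^2>1-\eta$. Take $r,t_0$ from Lemma 4.1, and set $\ell=t_0+1$. By the Harris–FKG inequality,
$$\mathbb P_p(\mathrm{Top}(t)^c)\,\mathbb P_p(\mathrm{Side}(t)^c)\le\epsilon^2\qquad\text{for }t\ge t_0.$$
Since $p<1$ and $Q_2$ is finite, $\mathbb P_p(\mathrm{Top}(t))\to0$ as $t\to\infty$. Let $T$ be the least $t\ge t_0$ for which $\mathbb P_p(\mathrm{Top}(t)^c)>\epsilon$. Then
$$\mathbb P_p(\mathrm{Side}(T))\ge1-\epsilon,\qquad \mathbb P_p(\mathrm{Top}(t))\ge1-\epsilon\quad\text{for all }t_0\le t<T.\tag{4.2}$$

Set $H=T+t_0$. If $0\Rightarrow(y,s)$ and $\|y\|=\ell$, then $s\ge\ell$, because paths travel at speed at most one. Thus the level $s$ of any disk which realizes $\mathrm{Side}(T)$ satisfies
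$$t_0\le H-s<T.\tag{4.3}$$

By symmetry and the square-root trick, each event in (4.2) retains probability at least $1-\epsilon^{1/q}$ when we prescribe the weak signs of the coordinates of $y$ and, for $\mathrm{Side}(T)$, the face of $Q$ containing $y$. Note that the sum of two numbers of $[-\ell,\ell]$ with opposite weak signs lies in $[-\ell,\ell]$.

Starting from $(x,0)$, make a side move whose displacement $w$ satisfies $w\cdot e=\ell$, and whose other coordinates have signs opposite to those of $x$. With probability at least $1-\epsilon^{1/q}$, this yields $(x,0)\Rightarrow(x',s)$ for some $x'\in Q+\ell e$ and $s\le T$. Take the least such $s$, which is a stopping time for $(\mathcal F_t)$, and the first such $x'$.

Starting from $(x',s)$, make a top move of duration $H-s$, with signs opposite to those of $x'-\ell e$. By (4.2) and (4.3), this succeeds with conditional probability at least $1-\epsilon^{1/q}$, and it yields $(x',s)\Rightarrow(y,H)$ with $y\in Q+\ell e$. Both moves take place in $Q_4\times[0,H]$. ∎

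For $a\in\mathbb Z^n$, we call $Q+\ell a$ the *block* $a$. Translating the event in (4.1) by $(\ell a,jH)$, we obtain the *step* from a vertex $(x,jH)$, with $x$ in block $a$, to block $a+e$. This event is independent of $\mathcal F_{jH}$, and is determined by the edges of the box
$$R(a,j)=(Q_4+\ell a)\times[jH,(j+1)H].$$
The boxes $R(a,j)$ and $R(a',j)$ are disjoint when $\|a-a'\|>8$.

*Proof of Theorem 1.* Suppose that $\theta(p_c)>0$, so that $0<p_c<1$. Apply Lemma 4.2 with $p=p_c$ and $\eta=\eta_0/2$. The finitely many probabilities in (4.1) are polynomials in $p$, so (4.1) holds also for some $p<p_c$. We work with this $p$.

Call the site $(i,j)$ *occupied* if $0\Rightarrow(x,jH)$ for some $x$ in block $ie_1$, and take the first such $x$. Call the site *bad* if it is occupied and at least one of the two steps from $(x,jH)$ to the blocks $(i\pm1)e_1$ fails. All other sites are *good*.

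The states of the sites of row $j$ are $\mathcal F_{(j+1)H}$-measurable. Given $\mathcal F_{jH}$, each is bad with probability at most $\eta_0$, independently for sites at mutual distances exceeding $8$. Conditioning on one row at a time gives the hypothesis of Lemma 2.2.

The site $(0,0)$ is occupied, and if $(i,j)$ is occupied and good then both $(i\pm1,j+1)$ are occupied. Therefore every site of an infinite good path from $(0,0)$ is occupied, and so $\mathbb P_p(D\to\infty)>0$. Since $D$ is finite, $\theta(p)>0$, which contradicts $p<p_c$. ∎

## 5. Proof of Theorem 2

Nothing from Section 4 is used here, except that part (b) needs Theorem 1 at the single point $p_c$. For $x,y\in\mathbb Z^n$, let
$$m(x,y)=\mathbb P_p\bigl(C_{(x,0)}\cap C_{(y,0)}\ne\emptyset\bigr),\qquad \mu(p)=\inf_{x,y}m(x,y).$$
For $A\subseteq\mathbb Z^n$, let $\xi^A_t$ be the set of $y$ such that $(y,t)$ is reached from $A\times\{0\}$, and write $\xi_t=\xi_t^{\{0\}}$.

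**Lemma 5.1.** *If $\theta(p)>0$, then $\mu(p)>0$.*

*Proof.* Write $\theta=\theta(p)$, and suppose that $\mu(p)=0$, that is, $\inf_y m(0,y)=0$. Choose $J$ so that, among $J$ independent trials with success probability at least $\theta/2$, there are two or more successes with probability at least $5/6$.

By opening one path from $(0,-|x|)$ to $(x,0)$ and another from $(y,-|x|)$ to $(y,0)$, we see that
$$m(0,y)\ge p^{2|x|}m(x,y).$$
Any sequence of points $y$ along which $m(0,y)\to0$ therefore has $m(x,y)\to0$ for every $x$. Choosing points one at a time, we obtain a set $A=\{x_1,\dots,x_J\}$ with
$$\sum_{i<j}m(x_i,x_j)\le\tfrac16.\tag{5.1}$$

Let $\tau$ be the least $t\ge0$ for which $\xi_t$ contains a translate of $A$. On $\{\xi_t\ne\emptyset\}$ we have $\mathbb P_p(\tau<\infty\mid\mathcal F_t)\ge\mathbb P_p(\xi_h\supseteq A)>0$, where $h=\max_i|x_i|$. By Lemma 2.1, $\mathbb P_p(\tau<\infty)\ge\theta$, and we fix $K$ with $\mathbb P_p(\tau\le K)\ge\frac34\theta$. We claim that, for all $k\ge0$,
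$$\mathbb P_p\bigl(|\xi_t|\ge2^k\bigr)\ge\tfrac12\theta\qquad\text{whenever }t\ge kK.\tag{5.2}$$
This is impossible, since $|\xi_{kK}|\le(2kK+1)^n$, and so the claim proves the lemma.

The case $k=0$ is clear. Assume (5.2) for $k$, and let $s\ge kK$. Let $\Gamma_i$ be the set of vertices of $C_{(x_i,0)}$ at levels at most $s$, and call it *large* if it has at least $2^k$ vertices at level $s$. Let $\Gamma_1',\dots,\Gamma_J'$ be independent, with $\Gamma_i'$ distributed as $\Gamma_i$.

The event $\{\Gamma_i=c_i\}$ is determined by the edges which start in $c_i$. Hence, for pairwise disjoint sets $c_1,\dots,c_J$,
$$\mathbb P_p(\Gamma_i=c_i\text{ for all }i)=\mathbb P(\Gamma_i'=c_i\text{ for all }i).\tag{5.3}$$
By (5.1) and (5.3), the $\Gamma_i'$ are pairwise disjoint with probability at least $5/6$. By (5.2) and the choice of $J$, two or more of them are large with probability at least $5/6$. Both events occur with probability at least $2/3$, and by (5.3) the same holds for the $\Gamma_i$. Therefore
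$$\mathbb P_p\bigl(|\xi^A_s|\ge2^{k+1}\bigr)\ge\tfrac23\qquad\text{for all }s\ge kK.$$
If $t\ge(k+1)K$, the Markov property at time $\tau$ now gives
$$\mathbb P_p\bigl(|\xi_t|\ge2^{k+1}\bigr)\ge\tfrac34\theta\cdot\tfrac23=\tfrac12\theta,$$
which completes the induction. ∎

*Proof of Theorem 2.* (a) Let $E$ be the event that a vertex $z$ of the required kind exists. For $t$ above the levels of $u$ and $v$, let $G_t$ be the event that level $t$ is reached by an $\alpha$-open path from $u$ and by a $\beta$-open path from $v$. On $G_t$, let $u'$ and $v'$ be the first vertices of level $t$ so reached from $u$ and $v$ respectively.

Given $\mathcal F_t$, the $\alpha$-clusters of $u'$ and $v'$ meet with probability at least $\mu(\alpha)$. Let $z$ be their first common vertex at the lowest level where they meet. This level is a stopping time, so $z\xrightarrow{\alpha}\infty$ with conditional probability $\theta(\alpha)$. Since $\alpha$-open edges are $\beta$-open,
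$$\mathbb P(E\mid\mathcal F_t)\ge\mu(\alpha)\theta(\alpha)>0\quad\text{on }G_t.$$
The result follows from Lemma 2.1.

(b) We follow van den Berg and Keane [3]. The function $\theta$ is the decreasing limit of the continuous non-decreasing functions $\mathbb P_p(\xi_t\ne\emptyset)$, and is therefore right-continuous. It vanishes on $[0,p_c]$ by Theorem 1. It remains to prove left-continuity at $\beta\in(p_c,1]$.

Fix $\alpha\in(p_c,\beta)$. By Lemma 2.1, applied with $c=\theta(\alpha)$, almost surely on $\{0\xrightarrow{\beta}\infty\}$ there exists $z$ with $0\xrightarrow{\beta}z\xrightarrow{\alpha}\infty$. The finite path from $0$ to $z$ is $p$-open for some $p\in(\alpha,\beta)$, and then $0\xrightarrow{p}\infty$. Hence $\theta(\beta)=\lim_{p\uparrow\beta}\theta(p)$. ∎

The proof of part (a) uses no reflections and no boxes. It remains valid when $\mathbb Z^n$ is replaced by any connected, locally finite, vertex-transitive graph of subexponential growth, with graph distance in place of $|\cdot|$ and automorphisms in place of translations. This gives a discrete-time version of the statement sought in [16].

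## 6. Proof of Theorem 3

We need a random path which seldom comes close to an independent copy of itself. Such paths were introduced in [2]. The construction below, by a sum of random drifts on all scales, is adapted from Häggström and Mossel [11].

For nearest-neighbour paths $\gamma=(\gamma_j)_{j\ge0}$ and $\gamma'$ in $\mathbb Z^2$, call the index $j$ *close* if $\|\gamma_j-\gamma_j'\|\le8$. Let $I=I(\gamma,\gamma')$ be the number of close indices. We write $\mathbf P$ and $\mathbf E$ for probability and expectation over paths.

**Lemma 6.1.** *There exist $\lambda>1$ and a random nearest-neighbour path in $\mathbb Z^2$, starting at $0$, such that two independent copies satisfy $\mathbf E\lambda^I<\infty$.*

*Proof.* Let $Y_{m,k}$, for $m,k\ge0$, be independent and uniform on $[0,1]^2$. Let $w_m=(1-2^{-1/4})2^{-m/4}$, so that $\sum_m w_m=1$, and set
$$\psi_j=\sum_{i=0}^{j-1}\sum_{m\ge0}w_mY_{m,\lfloor i/2^m\rfloor}.$$
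The increments of $\psi$ lie in $[0,1]^2$. The coordinatewise integer part $(g_j,h_j)$ of $\psi_j$ therefore has increments in $\{0,1\}^2$, and
$$\gamma_j=(g_j+h_j-j,\ g_j-h_j)$$
is a nearest-neighbour path. If $j$ is close for two copies, then $\|\psi_j-\psi_j'\|\le9$.

For $i<j$, the interval $[i,j)$ contains a dyadic interval $[k2^m,(k+1)2^m)$ with $2^m\ge(j-i)/4$. The variable $Y_{m,k}$ does not appear in $\psi_0,\dots,\psi_i$, and appears in $\psi_j$ with coefficient $w_m2^m$. Conditioning on all the other variables, we obtain
$$\mathbf P(j\text{ is close}\mid\psi',\psi_0,\dots,\psi_i)\le\Bigl(\frac{18}{w_m2^m}\Bigr)^2\le c\,(j-i)^{-3/2}$$
for an absolute constant $c$. Indices $0<j_1<\dots<j_k$ are thus all close with probability at most $\prod_{s=1}^k c\,(j_s-j_{s-1})^{-3/2}$, where $j_0=0$. Expanding $\lambda^{I-1}=\prod_{j\ge1}\bigl(1+(\lambda-1)1_{\{j\text{ close}\}}\bigr)$ gives
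$$\mathbf E\lambda^{I-1}\le\sum_{k\ge0}\Bigl((\lambda-1)\,c\sum_{j\ge1}j^{-3/2}\Bigr)^k,$$
which is finite when $\lambda-1$ is small. ∎

*Proof of Theorem 3.* By Rayleigh's principle, a connected graph with a transient subgraph is transient. It therefore suffices to show that
$$\mathbb P_p(C\text{ is transient})>0.\tag{6.1}$$
Indeed, if $\xi_t\ne\emptyset$ then $C$ contains the cluster of a vertex of level $t$, and Lemma 2.1 applies. By monotonicity, we may assume in proving (6.1) that $p_c<p<1$.

Fix $\rho\in(1,\lambda)$, so that $\mathbf E[I\rho^I]<\infty$, and apply Lemma 4.2 with $1-\eta=1/\rho$. Since $n\ge2$, we may regard paths in $\mathbb Z^2\subseteq\mathbb Z^n$ as paths of blocks.

*Weights.* Fix a path $\gamma$, and put $x_0=0$. Given $x_j$ in block $\gamma_j$, attempt the step from $(x_j,jH)$ to block $\gamma_{j+1}$. If it succeeds, let $x_{j+1}$ be the first point which realizes it; otherwise stop. Let $\pi_j\ge1/\rho$ be the conditional probability of success given $\mathcal F_{jH}$. Define
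$$W_k(\gamma)=\begin{cases}(\pi_0\pi_1\cdots\pi_{k-1})^{-1}&\text{if the first }k\text{ steps succeed},\\ 0&\text{otherwise.}\end{cases}$$
This is a martingale with respect to $(\mathcal F_{kH})$, with mean $1$.

Consider two paths $\gamma,\gamma'$. If $j$ is not close, their $j$th steps are independent given $\mathcal F_{jH}$, and the conditional mean of the product of their weights is unchanged by these steps. If $j$ is close, it is multiplied by at most $\rho$. Hence
$$\mathbb E_p\bigl[W_k(\gamma)W_k(\gamma')\bigr]\le\rho^{I(\gamma,\gamma')}.\tag{6.2}$$

*A flow.* Fix $k\ge1$. If $W_k(\gamma)>0$, we trace back through the disks to find an open path $\Pi(\gamma)$ from $D$ to level $kH$, whose part between levels $jH$ and $(j+1)H$ lies in $R(\gamma_j,j)$. We choose it by a rule depending on $\gamma$ only through $\gamma_0,\dots,\gamma_k$. Two such paths have at most $H\,I(\gamma,\gamma')$ edges in common. The function
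$$\phi(b)=\mathbf E\bigl[W_k(\gamma)1_{\{b\in\Pi(\gamma)\}}\bigr]$$
is a flow in $C_D$ from $D$ to level $kH$. Its strength $Z=\mathbf EW_k(\gamma)$ has $\mathbb E_pZ=1$. By (6.2), its energy $\mathcal E=\sum_b\phi(b)^2$ satisfies
$$\mathbb E_p\mathcal E\le H\,\mathbf E[I\rho^I]=:M<\infty,$$
where $M$ does not depend on $k$.

Let $\kappa_k$ be the effective conductance in $C_D$ between $D$ and level $kH$, with $\kappa_k=0$ if this level is not reached. Thomson's principle gives $Z^2\le\kappa_k\mathcal E$. By the Cauchy–Schwarz inequality,
$$1=(\mathbb E_pZ)^2\le\mathbb E_p\kappa_k\cdot\mathbb E_p\mathcal E\le M\,\mathbb E_p\kappa_k.$$
The $\kappa_k$ are non-increasing and bounded by $(2n+1)|D|$, so their limit has mean at least $1/M$. With positive probability, therefore, the graph $C_D$ with $D$ merged into one vertex is transient.

Independently of this event, the vertex $(0,-r)$ is joined to every vertex of $D$ with positive probability. When both events occur, the cluster of $(0,-r)$ contains $C_D$. It is then transient, because merging finitely many vertices does not affect the transience of a connected, locally finite graph. This proves (6.1). ∎
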